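# A short proof of the Rataj–Zajíček theorem on critical values of planar distance functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rataj and Zajíček characterized the sets of radii that can be critical for the distance function of a compact planar set. We give a short elementary proof of both forms of their theorem, away from zero and down to zero. Necessity comes from one weighted inequality for segments, proved by slicing with lines. Sufficiency comes from a union of discs that is cut into pieces and stacked. Two short complements prove their theorem on Riemannian surfaces and settle the topological version of the characterization, which they left open.

## 1. Introduction

For a nonempty compact set $F\subset\mathbb R^2$ put $d_F=\operatorname{dist}(\cdot,F)$ and $S_r(F)=\{d_F=r\}$. A point is *critical* if the Clarke subdifferential of $d_F$ there contains $0$. Let $\operatorname{cv}(d_F)$ be the set of critical values. Let $L_F$ (respectively $T_F$) be the set of $r>0$ for which $S_r(F)$ is nonempty and is not a one-dimensional Lipschitz (respectively topological) manifold.

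A *gap* of a compact set $K\subset\mathbb R$ is a bounded component $(a,b)$ of $\mathbb R\setminus K$. Put
$$G(K)=\sum_{\text{gaps }(a,b)}\sqrt{b-a}.$$
"Null" refers to Lebesgue measure $\lambda$.

**Theorem 1** (Rataj–Zajíček [RZ, Theorems 1.1 and 1.2]). *Let $A\subset(0,\infty)$ and $K=\overline A$. The following are equivalent.*

- (i) *$A\subset L_F$ for some compact $F\subset\mathbb R^2$.*
- (ii) *$A\subset\operatorname{cv}(d_F)$ for some compact $F\subset\mathbb R^2$.*
- (iii) *$K$ is bounded and null, and $I(K):=\int_0^\infty G(K\cap[r,\infty))\sqrt r\,dr<\infty$.*

*If $A\subset[\varepsilon,\infty)$ for some $\varepsilon>0$, they are also equivalent to:*

- (iii′) *$K$ is bounded and null, and $G(K)<\infty$.*

### Previous work

Ferry [Fe] proved that $\operatorname{cv}(d_F)$ is null. Fu [Fu] proved that its $\frac12$-dimensional Hausdorff measure is zero.

The proof of Theorem 1 in [RZ] uses differences of convex functions to cover the critical set locally by Lipschitz graphs. It then estimates gap sums on each graph and on finite unions. To reach radius zero it adds a covering argument at every dyadic scale. For the converse it subdivides each dyadic block of $K$, realizes each piece separately, and invokes a packing theorem for discs.

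There is a shorter route to the gap bound away from zero. Rataj, Spodarev and Meschenmoser [RSM, Lemmas 4.2 and 4.3] attach well-separated segments to critical points and prove a square-root estimate for segments with a common lower bound on their lengths. I rely on the restatement of these lemmas by Guillaume [Gu, §3]. He combines them with Fu's theorem to bound the gap sum above level $\varepsilon$ by $32\pi\varepsilon^{-3/2}(\operatorname{diam}F)^2$. This bound does not imply $I(K)<\infty$, and it does not address the converse.

### What is new

- **Necessity.** We use the segments of [RSM], but prove an inequality in which each segment is weighted by its own length (Lemma 2). One application covers all scales and also gives nullity. No Lipschitz graphs, covering theorem, dyadic decomposition or appeal to Fu's theorem is needed.
- **Sufficiency.** We make one construction for the whole of $K$. Integrability of a single monotone function lets it fit into a rectangle, with no packing theorem. Each prescribed level set has a point near which it lies in a one-sided cusp.
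- **A stronger conclusion.** In (i), $L_F$ may be replaced by $T_F$ (Theorem 4). The introduction of [RZ] leaves this characterization open.
- **Surfaces.** The same two lemmas give the Riemannian theorem of [RZ] (Theorem 5), without the change of metric and the Toponogov comparison used there.

Three other ingredients are borrowed and are reproved here. The insertion inequality (2) appears in [RZ, §2.2]. Lemma 3 combines Ferry's inequality with Minty's observation [Mi] that the identity plus a monotone map is expanding. The spacing rule (6) comes from [Fe] and [RZ, Proposition 3.9].

The proof of Theorem 1 ends with Section 3. It uses two standard facts, both valid in every dimension.

- **(F1)** A critical point $x\notin F$ lies in the convex hull of its nearest points in $F$ [Fu, Lemma 4.2].
- **(F2)** $T_F\subset L_F\subset\operatorname{cv}(d_F)$. The second inclusion is Clarke's implicit function theorem; see [Fu, Theorem 3.1].

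In particular, (i) implies (ii).

### Rewriting the condition

Let $K\subset[0,R]$ be compact. The gaps of $K\cap[r,\infty)$ are the gaps $(a,b)$ of $K$ with $a\ge r$. Hence
$$I(K)=\tfrac23\sum_{\text{gaps}}a^{3/2}\sqrt{b-a}.$$
This shows that (iii) and (iii′) are equivalent when $K\subset[\varepsilon,\infty)$. Now put
$$E(K)=\sum_{\text{gaps}}b\sqrt{b^2-a^2}.$$
Since $a+b\le 2b$ and $b^{3/2}\le\sqrt2\,\big(a^{3/2}+(b-a)^{3/2}\big)$, we have
$$a^{3/2}\sqrt{b-a}\ \le\ b\sqrt{b^2-a^2}\ \le\ 2a^{3/2}\sqrt{b-a}+2(b-a)^2 .$$
As $\sum(b-a)^2\le R^2$, it follows that
$$I(K)<\infty\iff E(K)<\infty. \tag{1}$$

## 2. Necessity: (ii) implies (iii)

Write $|\sigma|$ for the length of a segment $\sigma$.

**Lemma 2.** *Let $0=q_0<q_1<\dots<q_n$. Let $\sigma_1,\dots,\sigma_n$ be segments in a square of side $L$ such that $\operatorname{dist}(\sigma_i,\sigma_j)^2\ge|q_i-q_j|$ for $1\le i,j\le n$. Then*
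$$\sum_{i=1}^n|\sigma_i|\sqrt{q_i-q_{i-1}}\le 2L\,(L+\sqrt{q_n}).$$

*Proof.* For a finite nonempty $V\subset\mathbb R$ and $q\notin V$,
$$G(V\cup\{q\})\le G(V)+\sqrt{\operatorname{dist}(q,V)}. \tag{2}$$
Indeed, $q$ either creates a new outer gap of length $\operatorname{dist}(q,V)$ or splits an old gap. In the second case one part has length $\operatorname{dist}(q,V)$, and the other is shorter than the old gap.

Let $\ell$ be a line parallel to a side of the square. Choose a point of $\ell$ on each segment that meets $\ell$. List these points in their order along $\ell$ as $z_1\in\sigma_{i_1},\dots,z_m\in\sigma_{i_m}$. Build the set $V=\{0,q_{i_1},\dots,q_{i_m}\}$ by inserting its elements in this order. By (2) and the hypothesis,
$$G(V)\le\sqrt{q_n}+\sum_{k<m}|z_{k+1}-z_k|\le\sqrt{q_n}+L.$$
If $\sigma_i$ meets $\ell$, the gap of $V$ ending at $q_i$ has length at least $q_i-q_{i-1}$. Therefore
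$$\sum_{i:\ \sigma_i\cap\ell\ne\emptyset}\sqrt{q_i-q_{i-1}}\le L+\sqrt{q_n}.$$

Integrate this over the lines that meet the square, in each of the two directions, and add. The right side gives $2L(L+\sqrt{q_n})$. On the left, the $i$-th term is multiplied by the sum of the lengths of the two projections of $\sigma_i$, which is at least $|\sigma_i|$. ∎

**Lemma 3.** *Let $X\subset\mathbb R^2$ and $f:X\to\mathbb R$. Suppose that each $x\in X$ is assigned a point $x^*\in\mathbb R^2$ such that*
$$f(y)-f(x)\le|y-\xi|^2-|x-\xi|^2\qquad\text{for all }y\in X,\ \xi\in[x,x^*]. \tag{3}$$
*Then the segments $\sigma_x=x+[x,x^*]$ satisfy $\operatorname{dist}(\sigma_x,\sigma_y)^2\ge|f(x)-f(y)|$.*

*Proof.* Taking $\xi=x$ and using symmetry gives $|f(x)-f(y)|\le|x-y|^2$.

Now let $\xi\in[x,x^*]$ and $\eta\in[y,y^*]$. Adding (3) to the corresponding inequality for $y$ and $\eta$ gives $\langle\xi-\eta,x-y\rangle\ge0$. Hence $|(x+\xi)-(y+\eta)|^2\ge|x-y|^2$. ∎

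**Proof that (ii) implies (iii).** Let $D=\operatorname{diam}F$ and $f=d_F^2$. Let $X$ be the set of critical points outside $F$. For $x\in X$, let $x^*$ be any nearest point of $F$.

The inequality in (3) holds whenever $\xi\in F$ is a nearest point to $x$, because then $f(x)=|x-\xi|^2$ and $f(y)\le|y-\xi|^2$. Its right side is affine in $\xi$. So it holds on the convex hull of the nearest points, which contains $[x,x^*]$ by (F1).

The segment $\sigma_x$ has length $d_F(x)\le D$. It lies in $2\operatorname{conv}F$, which fits in a square of side $2D$. Lemmas 2 and 3 give
$$\sum_{i=1}^n r_i\sqrt{r_i^2-r_{i-1}^2}\le 12D^2 \tag{4}$$
whenever $0=r_0<r_1<\dots<r_n$ and $r_1,\dots,r_n$ are critical values.

If $A\subset\operatorname{cv}(d_F)$, then $K\subset[0,D]$. By continuity, (4) also holds for $r_1,\dots,r_n\in K\setminus\{0\}$. Applying it to the positive endpoints of finitely many gaps shows that
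$$E(K)\le12D^2. \tag{5}$$

Suppose that $K\cap[\varepsilon,D]$ has measure $m>0$ for some $\varepsilon>0$. Then for every $n$ it contains $n$ points at mutual distances at least $m/n$. Now (4) gives $(n-1)\varepsilon^{3/2}\sqrt{m/n}\le12D^2$, which is false for large $n$. So $K$ is null, and (iii) follows from (1) and (5). ∎

## 3. Sufficiency: (iii) implies (i)

We may assume $A\ne\emptyset$. Put $R=\max K$ and $K^+=K\setminus\{0\}$. By (1), $E(K)<\infty$. We construct a compact $F$ with $K^+\subset L_F$.

### Step 1. Spacing the centres

Spread mass $\sqrt{b^2-a^2}$ uniformly over each gap $(a,b)$ of $K$. For $u>0$, let $g(u)$ be the mass to the right of $u$. By Fubini's theorem, $\int_0^\infty g\le E(K)$. Thus $g:(0,\infty)\to[0,\infty)$ is integrable, nonincreasing and continuous.

Let $v<u$ be points of $K^+$. Since $K$ is null, the numbers $b^2-a^2$ over the gaps between $v$ and $u$ sum to $u^2-v^2$. Subadditivity of the square root gives
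$$g(v)-g(u)\ge\sqrt{u^2-v^2}\qquad(v\le u\text{ in }K^+). \tag{6}$$
Steps 2 and 3 work for any nonnegative, integrable, nonincreasing, continuous $g$ that satisfies (6).

### Step 2. Cutting and stacking

For $k=0,1,2,\dots$ put
$$K_k=\{u\in K^+:\ k\le g(u)<k+1\},\qquad H_k=\bigcup_{u\in K_k}B\big((g(u),0),u\big),$$
where the discs are open. Let $R_k=\sup K_k$, with $\sup\emptyset=0$. Then $H_k$ lies in an open rectangle of width $1+2R$ and height $2R_k$. Since $g\ge k$ on $(0,R_k)$,
$$\sum_{k\ge1}R_k\le\sum_{k\ge1}\lambda\{g\ge k\}\le\int_0^\infty g<\infty.$$

So these rectangles can be stacked, one above another and without overlap, inside a closed bounded rectangle $Q$. Let $F$ be $Q$ minus the translated copies of the sets $H_k$. Then $F$ is compact. It misses each copy and contains the boundary of each copy. Hence, on each copy, $d_F$ equals the distance to the complement of that copy.

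### Step 3. The cusp

Fix $v\in K_k$, and translate $F$ so that the $k$-th copy is $H_k$ itself. Put
$$p=(g(v),0),\qquad S=S_v(F)\cap H_k,\qquad W(t)=\sup_{u\in K^+}\big(u^2-(t-g(u))^2\big).$$
The set $S$ is relatively open and closed in $S_v(F)$, and $H_k\subset\{(t,y):y^2<W(t)\}$. Every point of $S$ is the centre of an open disc of radius $v$ inside $H_k$, so
$$(|y|+v)^2\le W(t)\qquad\text{for }(t,y)\in S. \tag{7}$$

By (6), $W(g(v))=v^2$. If $t>g(v)$, every term in the supremum is less than $v^2$. This is clear for $u<v$ and follows from (6) for $u\ge v$. The terms are continuous on the compact set $K\cap[v/2,R]$ and are at most $v^2/4$ for smaller $u$. Hence $W(t)<v^2$. Now (7) shows that
$$h:=g(v)-t>0\qquad\text{for every }(t,y)\in S\setminus\{p\}. \tag{8}$$

The two points $(g(v),\pm v)$ lie outside $H_k$, while $B(p,v)\subset H_k$. Therefore $p\in S$. Also, every $(t,y)\in S$ is at distance at least $v$ from both points, so $h^2+(v-|y|)^2\ge v^2$. Thus
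$$|y|\le h^2/v\qquad\text{for }(t,y)\in S\text{ with }|y|\le v. \tag{9}$$

Suppose that $S_v(F)$ is a Lipschitz manifold. Then there is a $\Lambda$-bi-Lipschitz map $\gamma:(-\delta,\delta)\to S\cap B(p,v)$ with $\gamma(0)=p$. By (8) and the intermediate value theorem, for every small $h>0$ there are $s_-<0<s_+$ such that both $\gamma(s_-)$ and $\gamma(s_+)$ have first coordinate $g(v)-h$. By (9),
$$h\le|\gamma(s_+)-p|\le\Lambda(s_+-s_-)\le\Lambda^2|\gamma(s_+)-\gamma(s_-)|\le2\Lambda^2h^2/v.$$
This is false for small $h$. Hence $v\in L_F$, and **Theorem 1 is proved.** ∎

## 4. Complement: topological manifolds

**Theorem 4.** *Conditions (i)–(iii) are also equivalent to the condition that $A\subset T_F$ for some compact $F\subset\mathbb R^2$. Moreover, $F$ can be chosen so that $S_v(F)$ has a one-point connected component for every $v\in A$.*

*Proof.* By (F2), it suffices to assume (iii) and construct $F$. We enlarge $g$ so that narrow necks accumulate at each point $p$ of Step 3.

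**A covering.** We first find sequences $z_j\in K^+$ and $s_j>0$ such that each $z_j$ is isolated from the right in $K$, $\sum s_j<\infty$, and every $v\in K^+$ satisfies
$$0\le z_j^2-v^2<s_j^2\qquad\text{for infinitely many }j. \tag{10}$$
This is the classical covering argument of Besicovitch and Taylor [BT].

Fix an integer $m\ge1/R$. The set $Z=\{u^2:u\in K,\ u\ge1/m\}$ is compact and null, and $G(Z)\le mE(K)<\infty$. If $Z$ is finite, cover it by its points, regarded as degenerate intervals.

Otherwise, let $\ell_1\ge\ell_2\ge\cdots$ be its gap lengths. Removing the $n-1$ longest gaps from $\operatorname{conv}Z$ leaves $n$ closed intervals $J$ that cover $Z$. By the Cauchy–Schwarz inequality,
$$\Big(\sum_J\sqrt{|J|}\Big)^2\le n\sum_{i\ge n}\ell_i\le n\sqrt{\ell_n}\sum_{i\ge n}\sqrt{\ell_i}\le G(Z)\sum_{i\ge n}\sqrt{\ell_i}\longrightarrow0 .$$

In either case we can choose such a cover, and numbers $s_J>\sqrt{|J|}$, with $\sum_Js_J<2^{-m}$. Put $z_J=\sqrt{\max J}$. Listing the pairs $(z_J,s_J)$ for all $m$ gives the required sequences.

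**The necks.** Choose continuous nonincreasing functions $\varphi_j:(0,\infty)\to[0,1]$ that equal $1$ on $(0,z_j]$ and vanish on $K\cap(z_j,\infty)$ and on $[R+1,\infty)$. The function
$$\tilde g=g+2\sum_js_j\varphi_j$$
has all the properties required at the end of Step 1. Run Steps 2 and 3 with $\tilde g$ in place of $g$.

Put $t_j=\tilde g(z_j)-s_j$. For $u\in K^+$ we have
$$\tilde g(u)-t_j\ge s_j\quad\text{if }u\le z_j,\qquad\quad t_j-\tilde g(u)\ge s_j+\sqrt{u^2-z_j^2}\quad\text{if }u>z_j .$$
In both cases $u^2-(t_j-\tilde g(u))^2\le z_j^2-s_j^2$. Hence $W(t_j)\le z_j^2-s_j^2$.

Fix $v\in K^+$ and let $j\to\infty$ through the indices in (10). Then $W(t_j)<v^2$, so by (7) the vertical line $t=t_j$ misses $S$. Moreover $t_j<\tilde g(v)$ and $t_j\to\tilde g(v)$.

By (8), every point of $S\setminus\{p\}$ is separated from $p$ by one of these lines. So $\{p\}$ is a component of $S$, and hence of $S_v(F)$. A one-dimensional manifold has no one-point component, so $v\in T_F$. ∎

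## 5. Complement: Riemannian surfaces

On a manifold, critical points are defined through charts.

**Theorem 5** ([RZ, Theorem 1.3]). *Let $M$ be a smooth, connected, complete Riemannian surface. Let $F\subset M$ be nonempty and compact, and let $0<\varepsilon<R$. Then $V=\operatorname{cv}(d_F)\cap[\varepsilon,R]$ is compact and null, and $G(V)<\infty$. In particular, $V$ has zero $\frac12$-dimensional Minkowski content.*

As in [RZ], we use the local semiconcavity of $d_F$ [MM]: every point of $M\setminus F$ has a chart onto a disc in which $d_F(x)-C|x|^2$ is concave for some $C>0$.

*Proof.* For $U\subset(0,\infty)$ let
$$N(U)=\sup\Big\{\sum_{i=1}^n\sqrt{r_i-r_{i-1}}:\ 0=r_0<r_1<\dots<r_n,\ \ r_1,\dots,r_n\in U\Big\}.$$
Passing to a subsequence can only increase the distance from a retained point to its predecessor. Hence $N(U\cup U')\le N(U)+N(U')$.

The critical points with $\varepsilon\le d_F\le R$ form a closed bounded set, which is compact by the Hopf–Rinow theorem. So $V$ is compact. Write this set of critical points as a finite union of compact sets $X$, each inside one of the charts above.

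In such a chart put $f=d_F/C$. The function $\psi(x)=(|x|^2-f(x))/2$ is convex, and $x$ is critical exactly when $x\in\partial\psi(x)$. For $\xi\in\partial\psi(x)$, the subgradient inequality for $\psi$ is precisely the inequality in (3).

Let $x\in X$, and let $w$ be the initial velocity, in the chart, of a shortest unit-speed geodesic from $x$ to $F$. The one-sided derivative of $f$ in direction $w$ is $-1/C$. Therefore
$$\max_{\xi\in\partial\psi(x)}\langle\xi-x,w\rangle=\frac1{2C}.$$
The Euclidean norm of $w$ is bounded uniformly on $X$, and $\partial\psi(x)$ is convex. So there is $c>0$ such that, for every $x\in X$, the set $\partial\psi(x)$ contains a segment $[x,x^*]$ of length $c$.

The corresponding segments $\sigma_x$ lie in a fixed square. Lemmas 2 and 3 give $N(f(X))<\infty$, and hence $N(d_F(X))<\infty$. Summing over the finitely many sets $X$ gives $N(V)<\infty$.

As in Section 2, testing on endpoints of gaps gives $G(V)\le N(V)$. Testing on separated points gives $(n-1)\sqrt{\lambda(V)/n}\le N(V)$ for all $n$, so $V$ is null.

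Finally, the $r$-neighbourhood of $V$ has measure at most $2r+\sum_{\text{gaps}}\min(2r,b-a)$. Since $\min(2r,b-a)\le\sqrt{2r(b-a)}$, dominated convergence shows that this is $o(\sqrt r)$ as $r\to0$. ∎
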